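\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fuse}{\mathbin{\boxtimes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
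\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Bosonic ghosts without bosonisation]{Bosonic ghosts without bosonisation --- A short proof that fusion is rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allen and Wood proved that a certain category $\F$ of weight modules over the rank 1 bosonic ghost vertex algebra is a rigid braided tensor category, and they decomposed all of its fusion products. We give a short new proof of their theorem. Closure under fusion and associativity both follow from one finiteness lemma, which comes down to the fact that a product of non-zero polynomials is non-zero. Rigidity is then formal, because every simple module with integer ghost weights is invertible. The logarithmic projective modules and all fusion products are deduced from rigidity. No free field realisation or $C_1$-cofinite subalgebra is used and no correlation function is evaluated.
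\end{abstract}

\maketitle

\section{Introduction}

Modules over a logarithmic vertex algebra are expected, in good cases, to form a rigid braided tensor category. Confirming this in an example usually takes three steps. One checks the hypotheses of the tensor product theory of Huang, Lepowsky and Zhang \cite{HLZ}, computes enough fusion products to find candidates for evaluation and coevaluation, and shows that a certain four-point function does not vanish. All three become harder when conformal weights are not bounded below.

The bosonic ghosts, or $\beta\gamma$ system, are the basic example of this situation. Ridout and Wood \cite{RW} introduced the module category $\F$ and predicted its fusion rules from a Verlinde formula. Adamovi\'c and Pedi\'c \cite{AP} determined the intertwining operators among its simple modules. Allen and Wood \cite{AW} then proved that $\F$ is a rigid braided tensor category and found all fusion products. They construct the projective modules by bosonisation, obtain associativity from the $C_1$-cofiniteness of singlet modules and an adaptation of \cite{Yang}, and prove rigidity by evaluating hypergeometric integrals.

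Other routes have appeared since. Creutzig, McRae and Yang \cite{CMY3} treat the ghosts as a simple current extension and import the tensor structure and rigidity from their work on the singlet algebras \cite{CMY1,CMY2}. Ballin and Niu \cite{BN} use affine $\mathfrak{gl}(1|1)$ in a similar way. There is now also a general existence theorem for $C_1$-cofinite modules \cite{Hua25}, which does not apply to $\F$ directly, and there are general rigidity criteria \cite{CMSY,EP,McR26}. The most recent of these \cite{McR26} starts from a given tensor structure and a growth bound for morphism spaces between tensor powers.

Here we prove the theorem of Allen and Wood (Theorem~\ref{thm:main} below) directly from the ghost commutation relations. The proof rests on three observations.
\begin{enumerate}
\item In the classical limit of a conformal block, $\beta$ and $\gamma$ become rational functions whose product is zero. Hence one of them is zero. This gives all the finiteness needed for the tensor structure.
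\item Category $\F$ is graded by ghost weight modulo $\ZZ$, and the simple objects of degree zero are invertible. This alone forces rigidity, before any other fusion product is known.
\item On vectors of extremal weight, the ghost modes generate an exterior algebra on two generators. This algebra controls all non-semisimple behaviour.
\end{enumerate}
No result of \cite{AW} is used. We quote the general construction of \cite{HLZ}, though not the sufficient conditions of its Part VII. Otherwise we need only classical results: Deligne's criterion for regular singularities, Li's theorem on local fields, Gabriel's theorem in type $A$, and elementary facts on duals and syzygies.

Several of the methods have precedents. Deriving differential equations from a finitely generated module of matrix elements, and building the intermediate module of an iterate from expansion coefficients, are ideas of Huang \cite{Hua95,Hua05}. Constructing a fusion product from a bound on the targets of surjective intertwining operators follows Miyamoto \cite{Miy}. The second observation is a non-semisimple, braided analogue of a theorem of Deshpande \cite[Theorem 6.1]{Des}. The first half of its proof is the argument of \cite[Theorem 4.4.1]{CMY1} and \cite{CMSY}, and the kernel examined in the second half also underlies the criteria of \cite{McR21,McR26}. Blocks of the same shape as ours occur for admissible affine $\mathfrak{sl}_2$ \cite{ACK}. Decomposing tensor products by means of syzygies is familiar from modular representations of the Klein four group \cite{Ben}.

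Section~\ref{sec:ghosts} fixes notation and gives a test for membership of $\F$. Section~\ref{sec:ext} introduces the exterior algebra. We construct the tensor structure in Section~\ref{sec:tensor} and prove rigidity in Section~\ref{sec:rigid}. The indecomposable modules are classified in Section~\ref{sec:indec} and their fusion products are decomposed in Section~\ref{sec:fusion}.

\section{Bosonic ghost vertex algebra}\label{sec:ghosts}

In this section we recall the algebra and its module category in the conventions of \cite{RW,AW}.

\subsection{The algebra and spectral flow}

The vertex algebra $\G$ is generated by the fields $\beta(z)=\sum\beta_nz^{-n-1}$ and $\gamma(z)=\sum\gamma_nz^{-n}$, with
\[
[\gamma_m,\beta_n]=\delta_{m+n,0},\qquad[\beta_m,\beta_n]=[\gamma_m,\gamma_n]=0.
\]
By a \emph{module} we mean a weak $\G$-module, that is, a representation of these relations in which each vector is killed by $\beta_n$ and $\gamma_n$ for $n\gg0$. For $v\in\G$ we write $Y(v,z)=\sum v_{(n)}z^{-n-1}$, so that $\beta_{(n)}=\beta_n$ and $\gamma_{(n)}=\gamma_{n+1}$. The ghost current is $J={:}\beta\gamma{:}$ and the conformal vector is $\omega=-{:}\beta\partial\gamma{:}$. Thus $[J_m,\beta_n]=\beta_{m+n}$, $[J_m,\gamma_n]=-\gamma_{m+n}$ and
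\begin{equation}\label{eq:zero}
J_0=\sum_{k\ge1}\beta_{-k}\gamma_k+\sum_{k\ge0}\gamma_{-k}\beta_k,\qquad
L_0=\sum_{k\ge1}k(\beta_{-k}\gamma_k-\gamma_{-k}\beta_k).
\end{equation}
A \emph{weight module} is a module on which $J_0$ is diagonalisable with real eigenvalues, called ghost weights. We write $M^{(j)}_{[h]}$ for the space of vectors of ghost weight $j$ and generalised $L_0$-eigenvalue $h$.

The spectral flow $\sigma^\ell M$ is the space $M$ with $\beta_n$ acting as $\beta_{n+\ell}$ and $\gamma_n$ as $\gamma_{n-\ell}$. We also denote it by $M_\ell$ when $M$ is one of the named modules $\V,\PP,\B^n,\T^n$ below. By \eqref{eq:zero}, it changes weights according to
\begin{equation}\label{eq:flow}
[j,h]\longmapsto[\,j-\ell,\ h+\ell j-\tfrac12\ell(\ell+1)\,].
\end{equation}

\subsection{Module category}

A $J_0$-eigenvector is \emph{relaxed} if it is killed by $\beta_n$ and $\gamma_n$ for all $n\ge1$. The universal module generated by a relaxed vector of ghost weight $j\in\RR$ is
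\[
\R_j=\CC[\beta_{-n},\gamma_{-n}:n\ge1]\otimes\mathfrak A/\mathfrak A(\gamma_0\beta_0-j),
\]
where $\mathfrak A$ is the Weyl algebra generated by $\beta_0$ and $\gamma_0$. The positive modes differentiate the first factor, so the submodules of $\R_j$ correspond to those of the second factor. That factor has a one-dimensional weight space for each element of $j+\ZZ$, and its submodules are easily read off. If $j\notin\ZZ$, then $\R_j$ is simple and depends only on $\lambda=j+\ZZ$; we call it $\W_\lambda$. If $j\in\ZZ$, then $\R_j$ has two composition factors, the vacuum module $\V$ and $\V_{-1}$. In particular there are non-split exact sequences
\begin{equation}\label{eq:R}
0\to\V_{-1}\to\R_0\to\V\to0,\qquad0\to\V\to\R_1\to\V_{-1}\to0.
\end{equation}

\begin{defn}
Category $\F$ consists of the finite length weight modules whose composition factors are among the $\V_\ell$ and $\sigma^\ell\W_\lambda$, where $\ell\in\ZZ$ and $0\ne\lambda\in\RR/\ZZ$. It is the direct sum of the subcategories $\F_\lambda$, $\lambda\in\RR/\ZZ$, of modules with ghost weights in $\lambda$.
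\end{defn}

These simple modules are distinguished by their ghost weights and by the modes that act injectively:
\begin{equation}\label{eq:inj}
\beta_n\ (n\le-\ell),\ \gamma_n\ (n\le\ell)\ \text{ on }\sigma^\ell\W_\lambda;\qquad
\beta_n\ (n<-\ell),\ \gamma_n\ (n\le\ell)\ \text{ on }\V_\ell.
\end{equation}
By induction on length, each $M\in\F$ is the direct sum of the $M^{(j)}_{[h]}$ with $j,h\in\RR$, the Jordan blocks of $L_0$ have bounded size, and each space $\bigoplus_{h\le h_0}M^{(j)}_{[h]}$ is finite dimensional. We call a finite sum of such spaces a \emph{slice}. Slices are stable under $J_n$ and $L_n$ for $n\ge0$, and $J_n$ is nilpotent on them for $n\ge1$. Every finite subset of $M$ lies in a slice, so $M$ is generated by a slice.

\begin{lem}\label{lem:test}
A weight module $X$ on which every $J_n$, $n\ge1$, is locally nilpotent is a sum of submodules lying in $\F$.
\end{lem}

\begin{proof}
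Suppose $X\ne0$ and let $X_{a,b}$ be the joint kernel of the $\beta_n$ with $n>a$ and the $\gamma_n$ with $n>b$. It is non-zero for large $a,b$. If $a+b\ge1$, then $\beta_a$ and $\gamma_b$ preserve $X_{a,b}$, and $J_{a+b}$ acts on it as $\beta_a\gamma_b$. If this space is non-zero, one of the two factors therefore has a kernel, so $X_{a-1,b}$ or $X_{a,b-1}$ is non-zero. Descending to $a+b=0$, we find a relaxed vector in a spectral flow of $X$.

Let $X_0$ be the sum of all submodules of $X$ lying in $\F$ and suppose $X_0\neq X$. After a spectral flow, $X/X_0$ has a relaxed vector. Lift it to a $J_0$-eigenvector $m$. Only finitely many of the $\beta_nm,\gamma_nm$ with $n\ge1$ are non-zero, so they all lie in one submodule $X_1\in\F$. Then $m$ and $X_1$ generate an extension of a quotient of some $\R_j$ by $X_1$. This lies in $\F$, contradicting $m\notin X_0$.
\end{proof}

\begin{rmk}
The second paragraph also shows that a finitely generated weight module on which the positive ghost modes act locally nilpotently lies in $\F$. Hence our definition of $\F$ agrees with that of \cite{AW}.
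\end{rmk}

\subsection{Restricted duals}

On the restricted dual $M'=\bigoplus(M^{(j)}_{[h]})^*$ the modes $\beta_n$, $\gamma_n$ and $J_n$ act as the transposes of $-\beta_{-n}$, $\gamma_{-n}$ and $\delta_{n,0}-J_{-n}$. Dualising is exact and $M''\cong M$. The modules $\W_\lambda'$ and $\V'$ are simple and contain relaxed vectors with ghost weights in $-\lambda$ and equal to $1$, respectively. Hence
\begin{equation}\label{eq:dual}
(\sigma M)'=\sigma^{-1}(M'),\qquad\W_\lambda'\cong\W_{-\lambda},\qquad\V'\cong\V_{-1},
\end{equation}
and $\F$ is closed under restricted duals.

\section{Vectors of extremal weight}\label{sec:ext}

In this section we show that a module in $\F$ is controlled by its vectors of least possible conformal weight.

By \eqref{eq:flow}, a vector of ghost weight $j$ in any $\sigma^\ell\R_{j'}$ has conformal weight at least $h_\ell(j)=\ell j+\frac12\ell(\ell-1)$. Since $h_{\ell+1}(j)-h_\ell(j)=j+\ell$, the minimum over $\ell$ is attained when $0\le j+\ell\le1$. So for all $M\in\F$,
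\begin{equation}\label{eq:bound}
M^{(j)}_{[h]}=0\qquad\text{if }-1\le j\le2\text{ and }h<\min\{0,j,1-j\}.
\end{equation}

\begin{prop}\label{prop:ss}
For $\lambda\ne0$ the category $\F_\lambda$ is semisimple. Hence $\sigma^\ell\W_\lambda$ is projective and injective in $\F$.
\end{prop}

\begin{proof}
Take $j\in\lambda$ with $0<j<1$. By \eqref{eq:bound} every vector in $M^{(j)}_{[0]}$ is killed by the positive modes. So $\Hom(\W_\lambda,M)=M^{(j)}_{[0]}$, which is exact in $M$. Thus $\W_\lambda$ and its spectral flows are projective.
\end{proof}

Let $\Lambda=\CC\langle x,y\rangle/(x^2,y^2,xy+yx)$, graded by $\deg x=1$ and $\deg y=-1$. For $M\in\F_0$ put
\[
E_\ell(M)=(\sigma^{-\ell}M)^{(0)}_{[0]}=M^{(-\ell)}_{[-\ell(\ell+1)/2]},\qquad E(M)=\bigoplus_{\ell\in\ZZ}E_\ell(M),
\]
and define $x=\gamma_{\ell+1}\colon E_\ell\to E_{\ell+1}$ and $y=\beta_{-\ell}\colon E_\ell\to E_{\ell-1}$.

\begin{prop}\label{prop:E}
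This defines an exact, fully faithful functor from $\F_0$ to finite dimensional graded $\Lambda$-modules, under which $\sigma$ raises degrees by one. The multiplicity of $\V_\ell$ in $M$ is $\dim E_\ell(M)$. Every graded submodule $K\subset E(M)$ equals $E(N)$, where $N\subset M$ is the submodule generated by $K$.
\end{prop}

\begin{proof}
Exactness and compatibility with $\sigma$ are clear, so it suffices to check the relations on $E_0$. By \eqref{eq:bound}, this space is killed by $\beta_n$ for $n\ge1$ and by $\gamma_n$ for $n\ge2$. On it we therefore have
\[
x^2=\gamma_1\gamma_2=0,\qquad y^2=\beta_0\beta_1=0,\qquad yx+xy=\beta_{-1}\gamma_1+\gamma_0\beta_0=J_0=0.
\]
The module $\V_\ell$ is a subquotient of both $\sigma^\ell\R_0$ and $\sigma^{\ell+1}\R_0$. So $E_0(\V_\ell)\ne0$ requires $h_\ell(0)=h_{\ell+1}(0)=0$, that is, $\ell=0$. As $E_0(\V)$ is spanned by the vacuum, the multiplicity formula follows. In particular, $E$ is faithful and reflects isomorphisms.

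If $K\ne0$, it contains a non-zero vector of some degree $\ell$ killed by $x$ and $y$. In $\sigma^{-\ell}M$ this vector satisfies the defining relations of the vacuum, so it generates a copy of $\V_\ell$ in $M$. Dividing by this copy and inducting on $\dim K$ proves the last claim. Finally, the graph of a map $f\colon E(M)\to E(M^\circ)$ is $E(N)$ for some $N\subset M\oplus M^\circ$. The projection $N\to M$ is then an isomorphism, so $N$ is the graph of a homomorphism inducing $f$.
\end{proof}

\begin{cor}\label{cor:length}
Let $X$ be a sum of submodules lying in $\F$. If $d=\sum_S\dim\Hom(X,S)$ is finite, where $S$ runs over the simple modules in $\F$, then $X$ has length at most $4d$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:ss} we may assume that $X$ has integer ghost weights. Define $E(X)$ as above and let $N$ be the submodule generated by $K=xE(X)+yE(X)$. Taking unions in Proposition~\ref{prop:E} gives $E(N)=K$. Then $X/N$ is generated by vectors killed by $x$ and $y$, so it is semisimple. Hence $\dim E(X)/K\le d$. Since the ideal $(x,y)$ is nilpotent, $E(X)$ has at most $d$ generators over the four-dimensional algebra $\Lambda$.
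\end{proof}

\section{Braided tensor category}\label{sec:tensor}

In this section we construct the tensor structure.

\begin{thm}\label{thm:tensor}
Fusion, that is, the $P(w)$-tensor product of \cite{HLZ}, makes $\F$ a braided tensor category with unit $\V$.
\end{thm}

We shall check the hypotheses of the following result.

\begin{thm}[Huang--Lepowsky--Zhang {\cite[Theorem 12.15]{HLZ}}]\label{thm:HLZ}
Let $\mathscr C$ be a full abelian subcategory of the strongly graded generalised modules over a strongly graded conformal vertex algebra. Assume that $\mathscr C$ contains the algebra and is closed under images and restricted duals, and that on each object $L_0$ has real eigenvalues and Jordan blocks of bounded size. Assume also the following, with all modules taken in $\mathscr C$.
\begin{enumerate}
\item The $P(w)$-tensor product of any two objects exists.
\item Products of two intertwining operators converge absolutely for $|z_1|>|z_2|>0$, and iterates do so for $|z_2|>|z_1-z_2|>0$. At each point of the common domain, every product is an iterate and every iterate is a product.
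\item Products of three intertwining operators converge absolutely for $|z_1|>|z_2|>|z_3|>0$. They continue to multivalued analytic functions of distinct non-zero $z_1,z_2,z_3$, whose expansions at the singularities have the form of solutions of a system with regular singular points.
\end{enumerate}
Then fusion makes $\mathscr C$ a braided tensor category.
\end{thm}

\begin{rmk}
Condition (2) supplies the convergence and expansion conditions of \cite{HLZ}; the latter asks that products have the grading properties of iterates \cite[Theorem 9.27, Definition 9.28]{HLZ}. We use the strong grading by ghost weight. The grading that \cite{HLZ} puts on $M'$ differs from this by $1$. Strictly speaking, we therefore apply the theorem to direct sums of objects of $\F$ with gradings shifted by integers. Shifts add under fusion and affect no argument below, and $\F$ is the tensor subcategory with shift zero.
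\end{rmk}

\subsection{Intertwining operators}

For $v\in\G$ and a rational function $f(z)$, put $v[f]_w=\Res_sf(w+s)Y(v,s)$. For $N\in\F$, let $v[f]_\infty$ be the operator on $N'$ given by minus the transpose of $\Res_zf(z)Y(v,z)$, with $f$ expanded in descending powers of $z$. These sums are finite on each vector. At every point $w$, including $\infty$,
\begin{equation}\label{eq:res}
\bigl[\gamma[f]_w,\beta[g]_w\bigr]=\Res_{z=w}fg\,dz.
\end{equation}

An \emph{intertwining operator} of type $\binom{X}{M_1\,M_2}$ is a lower truncated linear map $\Y\colon M_1\otimes M_2\to X[\log t]\{t\}$ which satisfies $\Y(L_{-1}m_1,t)=\partial_t\Y(m_1,t)$ and the Jacobi identity. The latter says that for $v\in\G$ and $f=(z-t)^kz^l$, with $k,l\in\ZZ$,
\begin{equation}\label{eq:jac}
\sum_{p\ge0}\binom kp(-t)^pv_{(k+l-p)}\Y(m_1,t)m_2=\Y(v[f]_tm_1,t)m_2+\Y(m_1,t)v[f]_0m_2.
\end{equation}
We call $\Y$ \emph{surjective} if its coefficients span $X$. Write $\Y$ as a sum of terms $t^\alpha(\log t)^e$ times a Laurent series, with the $\alpha$ distinct modulo $\ZZ$. Each of these Laurent series, which we call \emph{components}, satisfies \eqref{eq:jac} separately. Two cases of \eqref{eq:jac} will recur. The first is $k=0$:
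\begin{equation}\label{eq:comm}
v_{(l)}\Y(m_1,t)m_2=\sum_{p\ge0}\binom lpt^{l-p}\Y(v_{(p)}m_1,t)m_2+\Y(m_1,t)v_{(l)}m_2.
\end{equation}
For the second, let $k\ge0$ be such that $v_{(p)}$ kills $m_1$ and $m_2$ for all $p\ge k$. Then
\begin{equation}\label{eq:lead}
\sum_{p=0}^k\binom kp(-t)^pv_{(n-p)}\Y(m_1,t)m_2=0\qquad(n\ge2k).
\end{equation}

The next lemma is standard.

\begin{lem}\label{lem:gen}
Let $M_1,M_2,X$ be modules. A lower truncated map $\Y$ that satisfies \eqref{eq:jac} for $v=\beta,\gamma$ satisfies it for all $v\in\G$.
\end{lem}

\begin{proof}
Pass to a component and regard $\Y(m,t)$ as a field on $M_2\oplus X$ that vanishes on $X$. Identity \eqref{eq:jac} says that this field is local with $Y(v,t)$ and that their $k$th product is $\Y(v_{(k)}m,t)$. Mutually local fields generate a vertex algebra under these products \cite{Li96}. The one generated by $\beta(t)$, $\gamma(t)$ and the $\Y(m,t)$ contains all $Y(v,t)$ and is thus a $\G$-module. The map $m\mapsto\Y(m,t)$ commutes with the modes of $\beta$ and $\gamma$, and hence with all of $\G$.
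\end{proof}

\subsection{The finiteness lemma}

Fix $r\ge2$ and variables $z_1,\dots,z_{r-1}$, and put $z_r=0$. Let $\OO$ be the ring obtained from $\CC[z_1,\dots,z_{r-1}]$ by inverting all $z_i-z_k$ with $i\ne k$. For $1\le a\le r$, let $\OO_a$ be the subring in which only the $z_i-z_a$ are inverted.

\begin{defn}
Let $N,M_1,\dots,M_r\in\F$ and let $\K$ be an $\OO$-module. A \emph{block} is a linear map $F\colon N'\otimes M_1\otimes\dots\otimes M_r\to\K$ whose $\OO$-linear extension satisfies the Ward identities
\begin{equation}\label{eq:ward}
F\circ\Bigl(v[f]_\infty+\sum_{i=1}^rv[f]_{z_i}\Bigr)=0
\end{equation}
for all $v\in\G$ and $f\in\OO[z,(z-z_1)^{-1},\dots,(z-z_r)^{-1}]$. Here $v[f]_{z_i}$ acts on $M_i$.
\end{defn}

Take $r=2$ and $\K=\CC$, with $z_1$ acting as $w\ne0$. Blocks are then the $P(w)$-intertwining maps, and evaluation at $t=w$ identifies them with the intertwining operators of type $\binom N{M_1\,M_2}$ \cite[Proposition 4.8]{HLZ}.

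\begin{lem}\label{lem:fin}
Let $F$ be a block. Fix $a$ and slices $U_i\subset M_i$ for $i\ne a$. Then the $\OO_a$-span $\Gamma_a$ of
\[
F(N'\otimes U_1\otimes\dots\otimes M_a\otimes\dots\otimes U_r)
\]
is finitely generated over $\OO_a$.
\end{lem}

\begin{proof}
Let $Z=\OO_a\otimes N'\otimes U_1\otimes\dots\otimes M_a\otimes\dots\otimes U_r$, so that $\Gamma_a=F(Z)$. Let $Z_0\subset Z$ be obtained by replacing $N'$ and $M_a$ with generating slices. Let $Z_d$ be spanned by the images of $Z_0$ under at most $d$ modes of $\beta$ and $\gamma$, acting on $N'$ or $M_a$. Filtering $\Gamma_a$ by the $F(Z_d)$ gives a surjection $\gr Z\to\gr\Gamma_a$. The modes induce commuting operators on $\gr Z$. Let $\Sigma$ be the $\OO_a$-algebra of operators that they generate. Then $\gr Z=\Sigma Z_0$, so an element of $\Sigma$ that kills $Z_0$ is zero.

Put $s=z-z_a$. For $v=\beta,\gamma,J$, form the series of operators on $\gr Z$
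\[
v^+=\sum_{k\in\ZZ}v[s^k]_{z_a}\,s^{-k-1},\qquad v^-=-\sum_{k\in\ZZ}v[s^k]_\infty\,s^{-k-1},
\]
where the modes of $J$ are given degree $2$. The coefficients of $\beta^\pm$ and $\gamma^\pm$ generate $\Sigma$. Since sufficiently high modes kill a slice, $\beta^\pm$ and $\gamma^\pm$ lie in $\Sigma((s^{\pm1}))$, and $J^\pm=\beta^\pm\gamma^\pm$. Moreover $Z_0$ is stable under $J[s^k]_{z_a}$ for $k\ge0$ and under $J[s^k]_\infty$ for $k\le0$. Hence
\begin{equation}\label{eq:J}
J^+\in\Sigma[[s]],\qquad J^-\in s^{-2}\Sigma[[s^{-1}]].
\end{equation}

Let $p=\prod_{i\ne a}(z-z_i)^e$, with $e$ so large that $\beta_{(n)}$ and $\gamma_{(n)}$ kill every $U_i$ for $n\ge e$. This is a monic polynomial in $s$ with invertible constant term, so it is a unit in both $\OO_a((s))$ and $\OO_a((s^{-1}))$. Apply \eqref{eq:ward} to $v=\beta,\gamma$ with $f=ps^k$, and to $v=J$ with $f=s^k$. The terms at $z_i$ with $i\ne a$ vanish in the first case and preserve each $Z_d$ in the second. So $\gr Z\to\gr\Gamma_a$ kills $I\gr Z$, where $I\subset\Sigma$ is the ideal generated by the coefficients of
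\[
p\beta^+-p\beta^-,\qquad p\gamma^+-p\gamma^-,\qquad J^+-J^-.
\]

Now work modulo $I$. The series $\bar\beta=p\beta^+=p\beta^-$ and $\bar\gamma=p\gamma^+=p\gamma^-$ are truncated on both sides, so they are Laurent polynomials. Their finitely many coefficients generate $\Sigma/I$. By \eqref{eq:J} we have $J^+=J^-=0$, and therefore
\[
\bar\beta\,\bar\gamma=0.
\]
Modulo any prime ideal, one of the two factors vanishes. Thus each coefficient of $\bar\beta$ times each coefficient of $\bar\gamma$ is nilpotent. A monomial of degree $d_1$ in the former and $d_2$ in the latter is therefore zero once $\min\{d_1,d_2\}$ is large.

Finally, \eqref{eq:ward} with $v=J$ and $f=1$ shows that $F$ is supported in a single total ghost weight. Our monomial changes this weight by $d_1-d_2$, and $Z_0$ has finitely many weights. So the monomial contributes to $\gr\Gamma_a$ only for bounded $|d_1-d_2|$. This leaves finitely many monomials. Hence $\gr\Gamma_a$ is finitely generated, and so is $\Gamma_a$.
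\end{proof}

\subsection{Closure under fusion}

\begin{lem}\label{lem:simple}
For $M_1,M_2\in\F$, the spaces of intertwining operators of type $\binom S{M_1\,M_2}$, with $S\in\F$ simple, have finite total dimension. If there is a non-zero one of type $\binom{\sigma^\ell\W_\nu}{\W_\lambda\,\W_\mu}$, then $\ell\in\{0,-1\}$.
\end{lem}

\begin{proof}
Let $U_1,U_2$ be generating slices. A block at $(z_1,z_2)=(1,0)$ is determined by its restriction to $S'\otimes U_1\otimes U_2$. Indeed, the expansions of $f$ at $1$ and $0$ can be prescribed independently to any finite order, so \eqref{eq:ward} trades any mode acting on $M_1$ or $M_2$ for an operator on $S'$. Now apply Lemma~\ref{lem:fin} to the tautological block, whose values lie in the dual of the space of all scalar blocks. It follows that this space is finite dimensional.

Choose $e\ge0$ such that $\beta_n$ and $\gamma_n$ kill $U_1$ and $U_2$ for $n>e$. If $\Y\ne0$, then some component is non-zero on some $m_1\otimes m_2\in U_1\otimes U_2$. By \eqref{eq:lead}, its lowest coefficient is killed by $\beta_{2e+2}$ and $\gamma_{2e+1}$. By \eqref{eq:inj}, this bounds the spectral flow index $\ell$ of $S$. Ghost weights add, by \eqref{eq:comm} for $J_0$, so only finitely many $S$ occur. For the last claim we may take $e=0$, and then \eqref{eq:inj} gives $-1\le\ell\le0$.
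\end{proof}

\begin{prop}\label{prop:closed}
Let $M_1,M_2\in\F$. Every module $X$ that admits a surjective intertwining operator of type $\binom X{M_1\,M_2}$ lies in $\F$. The fusion product $M_1\fuse M_2$ exists in $\F$, and $\F_\lambda\fuse\F_\mu\subset\F_{\lambda+\mu}$.
\end{prop}

\begin{proof}
Ghost weights add, so $X$ is a weight module. Let $U_1,U_2$ be any slices and let $n\ge1$. By \eqref{eq:comm}, $J_n\circ\Y=\Y\circ A$ for an endomorphism $A$ of $\CC[t]\otimes U_1\otimes U_2$ which is congruent modulo $t$ to the nilpotent operator $J_n\otimes1+1\otimes J_n$. High powers of $A$ are thus divisible by any given power of $t$. By lower truncation, $J_n$ is locally nilpotent on $X$. Also $\Hom(X,S)$ embeds in the space of intertwining operators of type $\binom S{M_1\,M_2}$. Lemma~\ref{lem:test}, Lemma~\ref{lem:simple} and Corollary~\ref{cor:length} now show that $X\in\F$, with length bounded in terms of $M_1$ and $M_2$.

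Choose a surjective $\Y$ whose target $X$ has maximal length. For any other intertwining operator $\Y^\circ$ with target $N$, the image of $\Y\oplus\Y^\circ$ in $X\oplus N$ surjects onto $X$. By maximality it is the graph of a homomorphism $X\to N$, which is the unique one taking $\Y$ to $\Y^\circ$. This is the universal property of $M_1\fuse M_2$.
\end{proof}

\subsection{Convergence and associativity}

Call a block a \emph{correlator} if $\K$ carries a flat connection $\partial_1,\dots,\partial_{r-1}$ over $\OO$ and $\partial_iF$ is obtained by applying $L_{-1}$ to $M_i$. We need the following result on connections.

\begin{thm}[Deligne {\cite[Th\'eor\`eme II.4.1 and \S II.5]{Del}}]\label{thm:Del}
Let $\LL$ be a coherent sheaf with flat connection on the complement $C$ of a hypersurface in $\mathbb P^d$. Suppose that at the generic point of each component $g=0$ of the hypersurface, $\LL$ has a lattice stable under $g\partial$, for some vector field $\partial$ transversal to the component. Then $\LL$ has regular singularities. In particular, if birational coordinates $u_1,\dots,u_d$ identify a product of punctured discs with an open subset of $C$, then near $u=0$ there is a meromorphic frame $\mathbf e$ of $\LL$ with $u_i\partial_{u_i}\mathbf e=A_i\mathbf e$, for commuting constant matrices $A_i$.
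\end{thm}

\begin{prop}\label{prop:reg}
Let $r\ge3$. Each value of a correlator generates, together with its derivatives, a finitely generated $\OO$-module $\LL$ with regular singularities. Products and iterates of intertwining operators in $\F$ have the convergence and continuation properties required in Theorem~\ref{thm:HLZ}.
\end{prop}

\begin{proof}
For each $a$, choose the slices so that $\Gamma_a$ contains the given value. For $i<r$, apply \eqref{eq:ward} to $v=\omega$ and $f_i=\prod_{k\ne i}(z-z_k)$. At the finite points this involves only $f_i(z_i)L_{-1}$, acting on $M_i$, and modes $L_n$ with $n\ge0$, which preserve slices. Hence
\[
f_i(z_i)\,\partial_i\Gamma_a\subset\Gamma_a.
\]
So $\LL$ lies in $\OO\Gamma_a$ and is finitely generated by Lemma~\ref{lem:fin}. Given $i<k$, choose $a\notin\{i,k\}$. Then $\LL\cap\Gamma_a$ provides a lattice along $z_i=z_k$ that is stable under $(z_i-z_k)\partial_i$. Taking $f=z$ instead shows that $\sum z_i\partial_i$ acts locally finitely on the values of the correlator. This provides a lattice along the hyperplane at infinity in $\mathbb P^{r-1}$. Thus Theorem~\ref{thm:Del} applies.

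For a product $\langle\psi,\Y_1(m_1,z_1)\cdots\Y_{r-1}(m_{r-1},z_{r-1})m_r\rangle$ use the coordinates $u_1=z_1$ and $u_i=z_i/z_{i-1}$. For an iterate use $u_1=z_2$ and $u_2=(z_1-z_2)/z_2$. Let $\K$ consist of the finite sums of terms $u^\alpha(\log u)^eg$, with multi-indices $\alpha,e$ and $g\in\CC[[u]]$. The formal matrix elements lie in $\K$, because homogeneous arguments fix the ghost weights in the intermediate modules. They form a correlator, by the Jacobi identity and the derivative property.

The inclusion $\LL\subset\K$ extends to meromorphic germs and sends the frame $\mathbf e$ to a vector over $\K$. Multiplying this vector by $\prod u_i^{-A_i}$ makes all its derivatives zero, and hence makes it constant. So the matrix elements converge near $u=0$. As solutions of a connection with regular singularities, they continue to all configurations of distinct points with expansions of the required form. Their series converge absolutely on the whole domain $u_1\ne0$, $0<|u_i|<1$ $(i\ge2)$, since the connection has no singularity there.
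\end{proof}

\begin{prop}\label{prop:assoc}
Let $r=3$ and let $F$ be a correlator whose values are germs of holomorphic functions at a point with $|z_1|>|z_2|>|z_1-z_2|>0$. At that point $F$ is both an iterate and a product of intertwining operators, with intermediate modules in $\F$.
\end{prop}

\begin{proof}
Let $(a,b,c)=(3,1,2)$ for the iterate and $(a,b,c)=(1,2,3)$ for the product. Hold $z_a$ and $z_c$ fixed and put $t=z_b-z_c$. By Proposition~\ref{prop:reg}, each value of $F$ is a finite sum of terms $t^\alpha(\log t)^e$ times a power series convergent for $|t|<|z_a-z_c|$. Let $H=(N'\otimes M_a)^*$. For $m_b\in M_b$ and $m_c\in M_c$, these expansions define a series $\Y(m_b,t)m_c$ with coefficients in $H$. The elements of $\OO_a$ are holomorphic at $t=0$. Hence, by Lemma~\ref{lem:fin}, this series is a finite sum of terms in $t^\alpha(\log t)^eH[[t]]$; in particular it is lower truncated. Let $X\subset H$ be the span of all its coefficients, as $m_b$ and $m_c$ vary.

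For $f$ with poles only at $z_a$, $z_c$ and $\infty$, let $v\langle f\rangle$ be the operator on $H$ given by minus the transpose of $v[f]_\infty+v[f]_{z_a}$. For $v=\beta,\gamma$ put $v_{(n)}=v\langle(z-z_c)^n\rangle$. These operators obey the ghost commutation relations, by \eqref{eq:res} and the residue theorem. The Ward identity for $(z-z_b)^k(z-z_c)^l$, expanded in $t$, is exactly \eqref{eq:jac} for $v=\beta,\gamma$. Its special case \eqref{eq:comm} shows that $X$ is stable under the $v_{(n)}$. Its special case \eqref{eq:lead} shows, by induction from the lowest coefficient of each component, that every coefficient is killed by $v_{(n)}$ for $n\gg0$. So $X$ is a module. By Lemma~\ref{lem:gen} and the formula for $\partial_bF$, the map $\Y$ is a surjective intertwining operator. Hence $X\in\F$ by Proposition~\ref{prop:closed}.

Now take any $v\in\G$ and any $f$ as above. The Ward identity gives
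\[
v\langle f\rangle\Y(m_b,t)m_c=\Y(v[f]_{z_b}m_b,t)m_c+\Y(m_b,t)v[f]_{z_c}m_c.
\]
Expanding $f$ in powers of $z-z_c$ and using \eqref{eq:comm}, we see that the right-hand side equals $v[f]_{z_c}\Y(m_b,t)m_c$. So $v\langle f\rangle=v[f]_{z_c}$ on $X$. This says that the evaluation pairing of $N'\otimes M_a$ with $X$ is a block, with $M_a$ placed at $z_a$ and $X$ at $z_c$. One of these two points is $0$, so the pairing is the value of an intertwining operator. By construction its composite with $\Y$ is the expansion of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
The standing assumptions of Theorem~\ref{thm:HLZ} were checked in Section~\ref{sec:ghosts}. Condition (1) is Proposition~\ref{prop:closed}. Conditions (2) and (3) are Propositions~\ref{prop:reg} and~\ref{prop:assoc}.
\end{proof}

\section{Rigid tensor category}\label{sec:rigid}

In this section we prove rigidity. The only fusion products needed are those given by spectral flow, for which we use Li's operator $\Delta$ \cite{Li97}.

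\begin{lem}\label{lem:flow}
There are natural isomorphisms $\sigma^kM\fuse\sigma^\ell N\cong\sigma^{k+\ell}(M\fuse N)$. In particular, each $\V_\ell$ is invertible.
\end{lem}

\begin{proof}
Put $\Delta(t)=t^{J_0}\exp\bigl(\sum_{n\ge1}(-1)^{n-1}t^{-n}J_n/n\bigr)$, a finite sum on each vector of a module in $\F$. The commutators of $J_n$ with the ghost modes give
\[
\Delta(t)\beta[f]_t=\beta[zf]_t\Delta(t),\qquad\Delta(t)\gamma[f]_t=\gamma[z^{-1}f]_t\Delta(t).
\]
So if $\Y$ has type $\binom X{M\,N}$, then $\Y(\Delta(t)\,\cdot\,,t)$ satisfies \eqref{eq:jac} for the type $\binom{\sigma X}{M\,\sigma N}$ and $v=\beta,\gamma$. By Lemma~\ref{lem:gen} it does so for all $v$. Setting $t=1$ gives a natural map between the $P(1)$-intertwining maps of the two types, with inverse given by $\Delta(1)^{-1}$. Hence $M\fuse\sigma N\cong\sigma(M\fuse N)$. The braiding takes care of the first factor.
\end{proof}

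\begin{thm}\label{thm:rigid}
Category $\F$ is rigid, and the tensor dual of $M$ is $DM=\sigma(M')$.
\end{thm}

\begin{proof}
The symmetries of intertwining operators \cite[Propositions 3.44 and 3.46]{HLZ} give a natural isomorphism $\Hom(A\fuse M,\V')\cong\Hom(A,M')$; see also \cite{ALSW}. By \eqref{eq:dual} and Lemma~\ref{lem:flow},
\[
\Hom(A\fuse M,\V)\cong\Hom(A,DM),\qquad D^2M\cong M.
\]
It follows that $-\fuse M$ has the right adjoint $[M,-]=D(M\fuse D(-))$, with $[M,\V]\cong DM$. So fusion is right exact and $[-,B]$ is left exact. The evaluation $[M,B]\fuse M\to B$ induces natural maps
\[
\theta^M_{A,B}\colon A\fuse[M,B]\longrightarrow[M,A\fuse B].
\]
We use three formal properties of these maps; compare \cite[\S3]{BD}. Left and right rigidity agree because $\F$ is braided.
\begin{enumerate}
\item[(a)] If $\theta^M_{M,\V}\colon M\fuse DM\to[M,M]$ is invertible, then $M$ is rigid with dual $DM$. The coevaluation is the preimage of the identity of $M$.
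\item[(b)] If $M$ or $A$ is rigid, then $\theta^M_{A,B}$ is invertible. In the first case it is an associativity isomorphism. In the second it identifies two objects representing $\Hom(DA\fuse-\fuse M,B)$.
\item[(c)] We have $\theta^M_{A\fuse B,\V}=\theta^M_{A,B}\circ(1_A\fuse\theta^M_{B,\V})$.
\end{enumerate}

We first show that $\F_0$ is rigid. Its simple objects are invertible, so by induction on length it suffices to treat an extension $0\to A\to M\to B\to0$ of rigid objects. The maps $\theta^B_{M,\V}$, $\theta^M_{M,\V}$ and $\theta^A_{M,\V}$ form a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
&&M\fuse DB&\to&M\fuse DM&\to&M\fuse DA&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&[B,M]&\to&[M,M]&\to&[A,M].
\end{array}
\]
The outer maps are invertible by (b). So is the middle one, by the snake lemma, and $M$ is rigid by (a).

Now let $0\ne M\in\F_\lambda$ and write $\theta=\theta^M_{M,\V}$. The object $C=DM\fuse M\cong M\fuse DM$ lies in $\F_0$, so it is rigid. It is non-zero, since $\Hom(C,\V)\cong\Hom(DM,DM)$. By (b) and (c), the composite
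\[
\theta^M_{C,\V}=\theta^M_{DM,M}\circ(1_{DM}\fuse\theta)
\]
is invertible. Thus $1_{DM}\fuse\theta$ is a split monomorphism. Fusing with $M$ shows that $1_C\fuse\theta$ is one too. Fusion with the rigid object $C$ is exact, so $C\fuse\ker\theta=0$. But $C$ has an invertible quotient $\V_\ell$, so $\ker\theta=0$. The source $M\fuse DM$ and the target $D(M\fuse DM)$ of $\theta$ have the same length. Hence $\theta$ is invertible and $M$ is rigid.
\end{proof}

As in any rigid abelian tensor category, fusion is now exact, and the fusion product of a projective (or injective) module with any module is projective (or injective).

\section{Classification of indecomposables}\label{sec:indec}

In this section we obtain the logarithmic projective modules from rigidity and list the indecomposable modules.

\begin{prop}\label{prop:P}
The vacuum module has a projective cover $\PP$, which is also injective, and $\W_\lambda\fuse D\W_\lambda\cong\PP$ for every $\lambda\ne0$. Moreover $E(\PP)\cong\Lambda$, and $E$ is an equivalence between $\F_0$ and the finite dimensional graded $\Lambda$-modules.
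\end{prop}

\begin{proof}
The module $\PP=\W_\lambda\fuse D\W_\lambda\in\F_0$ is projective and injective by Proposition~\ref{prop:ss}. The space
\[
\Hom(\PP,\V_\ell)\cong\Hom(\W_\lambda,\sigma^\ell\W_\lambda)
\]
has dimension $\delta_{\ell,0}$. So $\PP$ is the projective cover of $\V$. Being indecomposable and injective, it has a simple socle. By Proposition~\ref{prop:E}, $E(\PP)$ is therefore a graded quotient of $\Lambda$ with simple socle. By \eqref{eq:R}, $\PP$ surjects onto $\R_0$ and $\sigma\R_1$, so this quotient is non-zero in degrees $\pm1$. The socle of $\Lambda/(xy)$ is not simple, so $E(\PP)\cong\Lambda$. Every finite dimensional graded $\Lambda$-module is a quotient of a free one, and hence lies in the image of $E$ by Proposition~\ref{prop:E}.
\end{proof}

\begin{rmk}
By \eqref{eq:zero}, $L_0$ acts on $E_0$ as $\beta_{-1}\gamma_1=yx$. This exhibits its Jordan block of rank $2$ on $\PP$.
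\end{rmk}

For $n\ge1$ take a basis $e_0,\dots,e_{n-1}$ with $\deg e_i=i$, and put $e_{-1}=e_n=0$. Define $\B^n\in\F_0$ by letting $xe_i=e_{i+1}$ and $ye_i=e_{i-1}$ for odd $i$, and $xe_i=ye_i=0$ for even $i$. Define $\T^n$ in the same way with the parities exchanged. Both modules have composition factors $\V_0,\dots,\V_{n-1}$, joined in a zigzag which starts in the socle for $\B^n$ and in the head for $\T^n$. These are the modules of the same names in \cite{AW}. Note that $\B^1=\T^1=\V$.

\begin{thm}\label{thm:indec}
The indecomposable modules in $\F$ are the spectral flows of $\W_\lambda$, $\PP$, $\B^n$ and $\T^n$.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:ss} and~\ref{prop:P}, it suffices to consider an indecomposable graded $\Lambda$-module. A homogeneous vector not killed by $xy$ generates a free submodule, which is injective and hence the whole module. Otherwise $xy=0$. Let $C$ be a graded complement to $K=\ker x\cap\ker y$, so that $x$ and $y$ map $C$ into $K$. The module is the direct sum of $C_{\mathrm{odd}}\oplus K_{\mathrm{even}}$ and $C_{\mathrm{even}}\oplus K_{\mathrm{odd}}$. Each summand is a representation of a type $A$ quiver with alternating orientation. By Gabriel's theorem \cite{Gab}, the indecomposable ones are the interval representations, and these are the zigzags above.
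\end{proof}

\section{Fusion product formulae}\label{sec:fusion}

In this section we complete the proof of the theorem of Allen and Wood. For $m,n\ge0$ and $k\in\ZZ$ put
\[
\Q^{m,n}_k=\bigoplus_{a=1}^m\bigoplus_{b=1}^n\PP_{k+2a+2b-3}.
\]

\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}
\item Fusion makes $\F$ a rigid braided tensor category.
\item Together with Lemma~\ref{lem:flow}, the following formulae determine all fusion products. If $R$ is projective and $[M:S]$ denotes the multiplicity of a simple module $S$ in $M$, then
\begin{equation}\label{eq:proj}
R\fuse M\cong\bigoplus_S[M:S]\;R\fuse S.
\end{equation}
If $\lambda$, $\mu$ and $\lambda+\mu$ are non-zero in $\RR/\ZZ$, then
\begin{equation}\label{eq:WW}
\W_\lambda\fuse\W_\mu\cong\W_{\lambda+\mu}\oplus\sigma^{-1}\W_{\lambda+\mu},\qquad
\W_\lambda\fuse\W_{-\lambda}\cong\sigma^{-1}\PP.
\end{equation}
Whenever the lengths are positive,
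\begin{equation}\label{eq:list1}
\begin{aligned}
\B^{2m+1}\fuse\B^{2n+1}&\cong\B^{2m+2n+1}\oplus\Q^{m,n}_1,&
\T^{2m+1}\fuse\T^{2n+1}&\cong\T^{2m+2n+1}\oplus\Q^{m,n}_1,\\
\B^{2m+1}\fuse\B^{2n}&\cong\B^{2n}\oplus\Q^{m,n}_1,&
\T^{2m+1}\fuse\T^{2n}&\cong\T^{2n}\oplus\Q^{m,n}_1,\\
\T^{2m}\fuse\B^{2n+1}&\cong\T^{2m}_{2n}\oplus\Q^{m,n}_0,&
\B^{2m}\fuse\T^{2n+1}&\cong\B^{2m}_{2n}\oplus\Q^{m,n}_0,\\
\T^{2m}\fuse\B^{2n}&\cong\Q^{m,n}_0,&
\B^{2m}\fuse\T^{2n}&\cong\Q^{m,n}_0.
\end{aligned}
\end{equation}
If in addition $m\ge n$, then
\begin{equation}\label{eq:list2}
\begin{aligned}
\T^{2m+1}\fuse\B^{2n+1}&\cong\T^{2m-2n+1}_{2n}\oplus\Q^{m+1,n}_0,\\
\B^{2m+1}\fuse\T^{2n+1}&\cong\B^{2m-2n+1}_{2n}\oplus\Q^{m+1,n}_0,\\
\B^{2m}\fuse\B^{2n}&\cong\B^{2n}_{2m-1}\oplus\B^{2n}\oplus\Q^{m-1,n}_1,\\
\T^{2m}\fuse\T^{2n}&\cong\T^{2n}_{2m-1}\oplus\T^{2n}\oplus\Q^{m-1,n}_1.
\end{aligned}
\end{equation}
\end{enumerate}
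\end{thm}

Part (1) is Theorems~\ref{thm:tensor} and~\ref{thm:rigid}, and the list in Part (2) is complete by Theorem~\ref{thm:indec}. The formulae are proved in the next two subsections. We identify the Grothendieck ring of $\F_0$ with $\ZZ[q^{\pm1}]$, where $q$ is the class of $\V_1$, and write $[n]=1+q+\dots+q^{n-1}$. Then $\B^n$ and $\T^n$ have class $[n]$, the module $\PP$ has class $q^{-1}+2+q$, and $\Q^{m,n}_k$ has class $q^k[2m][2n]$.

\subsection{Fusion products with projective modules}

Fusing a composition series of $M$ with $R$ gives a filtration with projective quotients, which splits. This proves \eqref{eq:proj}. Since $D\W_\lambda\cong\sigma\W_{-\lambda}$, the second formula in \eqref{eq:WW} is Proposition~\ref{prop:P}.

By Proposition~\ref{prop:ss} and Lemma~\ref{lem:simple}, the module $A=\W_\lambda\fuse\W_\mu$ is a direct sum of $a$ copies of $\W_{\lambda+\mu}$ and $b$ copies of $\sigma^{-1}\W_{\lambda+\mu}$, for some $a,b\ge0$. The braiding and Proposition~\ref{prop:P} give $A\fuse DA\cong\PP\fuse\PP$. Taking classes and cancelling the class of $\PP$ yields
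\[
(a+bq^{-1})(a+bq)=q^{-1}+2+q.
\]
Hence $a=b=1$, which proves the first formula in \eqref{eq:WW}.

\subsection{Fusion products of zigzag modules}

For $M,N\in\F_0$, write $M\sim N$ if they are isomorphic up to projective summands. Let $\Omega M$ be the kernel of the projective cover of $M$. Since $\Lambda$ is self-injective, $\Omega$ permutes the non-projective indecomposables \cite[\S1.5]{Ben}. Exactness of fusion and Schanuel's lemma give $\Omega M\fuse N\sim\Omega(M\fuse N)$.

If $M$ is a zigzag, then so is $\Omega M$. Its class is that of the projective cover minus that of $M$, and its socle is the socle of the cover, which is isomorphic to the head of $M$. These data determine it:
\begin{equation}\label{eq:syz}
\Omega\B^{2n+1}\cong\B^{2n-1}_1,\quad
\Omega\T^{2n-1}\cong\T^{2n+1}_{-1},\quad
\Omega\B^{2n}\cong\B^{2n}_1,\quad
\Omega\T^{2n}\cong\T^{2n}_{-1}\qquad(n\ge1).
\end{equation}
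The first two isomorphisms imply, for every $M\in\F_0$,
\[
\B^{2m+1}\fuse M\sim\sigma^m\Omega^{-m}M,\qquad\T^{2m+1}\fuse M\sim\sigma^m\Omega^mM.
\]
With \eqref{eq:syz}, this proves up to projective summands every formula that has a factor of odd length.

For $A=\T^{2m}\fuse\B^{2n}$, applying $\Omega$ to either factor gives $\sigma^{-1}A\sim\Omega A\sim\sigma A$. No non-zero module of finite length is invariant under $\sigma^2$, so $A$ is projective.

Next let $m\ge n$. Fuse the exact sequences
\[
0\to\B^{2m-1}\to\B^{2m}\to\V_{2m-1}\to0,\qquad0\to\V_{2m-1}\to\T^{2m}\to\T^{2m-1}\to0
\]
with $\B^{2n}$ and $\T^{2n}$, respectively. By the odd length case, the resulting extensions lie in
\[
\Ext^1(\B^{2n}_{2m-1},\B^{2n})\qquad\text{and}\qquad\Ext^1(\T^{2n},\T^{2n}_{2m-1}).
\]
By \eqref{eq:syz}, these groups are quotients of $\Hom(\B^{2n}_{2m},\B^{2n})$ and $\Hom(\T^{2n}_{-1},\T^{2n}_{2m-1})$. Both vanish, because source and target have no common composition factor. So both sequences split.

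All of \eqref{eq:list1} and \eqref{eq:list2} now hold up to projective summands. The classes of the $\PP_k$ are linearly independent, so it only remains to compare the classes of the two sides. Row by row, the required identities are
\begin{align*}
[2m+1][2n+1]&=[2m+2n+1]+q[2m][2n],\\
[2m+1][2n]&=[2n]+q[2m][2n],\\
[2m][2n+1]&=q^{2n}[2m]+[2m][2n]
\end{align*}
for \eqref{eq:list1}, whose last row is immediate, and
\begin{align*}
[2m+1][2n+1]&=q^{2n}[2m-2n+1]+[2m+2][2n],\\
[2m][2n]&=(1+q^{2m-1})[2n]+q[2m-2][2n]
\end{align*}
for \eqref{eq:list2}. Each follows from $[n]=(1-q^n)/(1-q)$. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
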